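\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}\newcommand{\one}{\mathbf 1}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm c}}
\newcommand{\PSH}{\mathrm{PSH}}\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Log}{Log}

\title{Okounkov bodies of closed positive currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach a compact convex set to every closed positive $(1,1)$-current on a compact complex manifold. If the manifold is K\"ahler, or in the Fujiki class, or of dimension at most three, we prove that the volume of this set computes the non-pluripolar Monge--Amp\`ere mass of the current, whatever its singularities. This extends the volume identity of Darvas--Reboulet--Witt Nystr\"om--Xia--Zhang, and goes beyond the $\mathcal I$-good singularities reached by Xia's partial Okounkov bodies. We also bound the mixed volumes of these sets by mixed Monge--Amp\`ere masses.
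\end{abstract}

\tableofcontents

\section{Introduction}

On a projective toric manifold $X$ of dimension $n$, a torus invariant closed positive $(1,1)$-current $T$ is described by a convex function on $\RR^n$. The closure of the gradient image of this function is a compact convex set $\Delta(T)$. However singular $T$ may be,
\begin{equation}\label{eq:main}
\vol_{\RR^n}(\Delta(T))=\frac1{n!}\int_XT^n,
\end{equation}
where $T^n$ is the non-pluripolar product of \cite{BEGZ10}. Our purpose is to obtain \eqref{eq:main} without any symmetry.

When $T$ has minimal singularities, its mass is the volume of its cohomology class. For the class of a big line bundle, convex bodies with the right volume were found by Okounkov \cite{Oko96}, Lazarsfeld--Musta\c{t}\u{a} \cite{LM09} and Kaveh--Khovanskii \cite{KK12}. For a big class on a compact K\"ahler manifold, Deng \cite{Den17} defined a body by taking successive Lelong numbers of currents with analytic singularities along a flag of submanifolds. Darvas, Reboulet, Witt Nystr\"om, Xia and Zhang proved the volume identity for this body \cite[Theorem 1.1]{DRWXZ}, and also treated K\"ahler currents with gentle analytic singularities.

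The most general results known to us are those of Xia, who constructed partial Okounkov bodies for singular metrics on line bundles \cite{Xia21} and for currents on compact K\"ahler manifolds \cite[\S10.4]{Xia26}. These bodies depend only on the class of $T$ and the multiplier ideals of its multiples. Their volume is given by the mass of the $\mathcal I$-envelope of $T$, which can exceed the mass of $T$. Thus they satisfy \eqref{eq:main} only for the so-called $\mathcal I$-good currents. Moreover, all of these transcendental results need a K\"ahler metric, and it is asked in \cite[\S1]{DRWXZ} whether Okounkov bodies exist on general compact complex manifolds.

Our construction is as follows. Let $X$ be a connected compact complex manifold of dimension $n\geq1$. Fix a chart $z$ centered at $p\in X$, whose image contains the closed unit polydisc $\overline\DD{}^n$. Fix a basis $\ell_1,\dots,\ell_n$ of linear forms on $\RR^n$, and order $\RR^n$ by comparing $(\ell_1(y),\dots,\ell_n(y))$ lexicographically. We always assume that these data are of one of two types.
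\begin{itemize}
\item \emph{Flag type:} $\ell_j(y)=y_j$, and there are connected compact complex submanifolds $X=Y_0\supset\dots\supset Y_n=\{p\}$ with $Y_j=\{z_1=\dots=z_j=0\}$ in the chart.
\item \emph{Weight type:} all coefficients of $\ell_1$ are positive real numbers.
\end{itemize}
Data of weight type exist at every point of every $X$. For orders of this kind in the algebraic setting, see \cite{KK12,Bou14}.

The directional Lelong numbers at $p$ of a closed positive $(1,1)$-current $S$ determine a closed convex set $N(S)\subset\RR^n_{\geq0}$, its \emph{Newton body} (see \S\ref{sec:newton}). We show that $N(S)$ has a least element $\nu(S)$. Write $S\preceq T$ if $S$ lies in the Bott--Chern class of $T$ and is more singular than $T$. The \emph{Okounkov body} of $T$ is the compact convex set
\[
\Delta(T)\coloneqq\overline{\{\nu(S):S\preceq T\}}.
\]

We call $T$ \emph{admissible} if at least one of the following holds:
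\begin{enumerate}[(a)]
\item $X$ is in the Fujiki class, that is, bimeromorphic to a compact K\"ahler manifold;
\item $n\leq3$;
\item $T\preceq R$ for a closed positive current $R$ with analytic singularities.
\end{enumerate}
Conditions (a) and (b) ask nothing of $T$, and (c) asks nothing of $X$. Here is the main result.

\begin{theorem}\label{thm:main}
Every admissible closed positive $(1,1)$-current $T$ satisfies
\[
\vol_{\RR^n}(\Delta(T))=\frac1{n!}\int_XT^n.
\]
In particular, this holds for all closed positive $(1,1)$-currents on compact K\"ahler manifolds and on compact complex threefolds.
\end{theorem}

The difference from partial Okounkov bodies is visible on $\mathbb P^1$. Let $\sigma$ be a probability measure without atoms on a compact polar set, and let $T=\frac12(\omega_{FS}+\sigma)\in c_1(\mathcal O(1))$. All Lelong numbers of $T$ vanish, so its partial Okounkov body is $[0,1]$. Its mass is $\frac12$, and $\Delta(T)=[0,\frac12]$.

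For a pseudoeffective Bott--Chern class $\xi$, let $\Delta(\xi)$ be the closure of the set of all $\nu(S)$ with $S\in\xi$ positive, and put $\vol(\xi)\coloneqq\sup_S\int_XS^n$. On a K\"ahler manifold this is the volume of \cite{Bou02}; see \cite{BEGZ10}.

\begin{corollary}\label{cor:class}
Suppose that $X$ is in the Fujiki class, or that $n\leq3$, or that $\xi$ contains a positive current with bounded potentials. Then $n!\vol_{\RR^n}(\Delta(\xi))=\vol(\xi)$. If $X$ is K\"ahler, $\xi$ is big and the data are of flag type, then $\Delta(\xi)$ is Deng's body.
\end{corollary}

So Okounkov bodies exist on all compact complex manifolds, and they have the expected volume up to dimension three. We do not assume the bounded mass property used in \cite{BGL}, which fails on a Hopf threefold \cite{XZ26}.

Another problem raised in \cite[\S1]{DRWXZ} is to relate mixed volumes of Okounkov bodies to movable intersection products. We normalize the mixed volume by $V(K,\dots,K)=\vol_{\RR^n}(K)$.

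\begin{theorem}\label{thm:mixed}
If $T_1,\dots,T_n$ are admissible, then
\[
n!\,V(\Delta(T_1),\dots,\Delta(T_n))\leq\int_XT_1\wedge\dots\wedge T_n.
\]
In particular, $n!\,V(\Delta(\xi_1),\dots,\Delta(\xi_n))\leq\langle\xi_1\cdots\xi_n\rangle$ for big classes on a compact K\"ahler manifold.
\end{theorem}

For ample line bundles, Wilms proved this inequality when $n-1$ of the bundles coincide \cite[\S6]{Wil22}, and showed that equality holds for suitably chosen flags \cite{Wil25}.

The proof in \cite{DRWXZ} is an induction on the dimension. It rests on an extension theorem for K\"ahler currents and on the differentiability of the volume in the direction of a divisor \cite{WN21}. We use none of these, nor the transcendental Morse inequality since proved by Tosatti \cite{Tos26}. The theorem of \cite{DRWXZ} is needed only to identify $\Delta(\xi)$ with Deng's body. A differentiability statement for arbitrary singularities comes out as Corollary~\ref{cor:slice}.

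Theorem~\ref{thm:mixed} gives one inequality in \eqref{eq:main}. We prove it by rescaling the chart, in the spirit of \cite{WN15} and \cite[\S8]{DRWXZ}. The other inequality comes from Proposition~\ref{prop:cut}: one can make a current more singular so as to cut a cap off its Newton body, and the mass lost is at most $n!$ times the volume of the cap. This replaces the algebraic fact that the vanishing of one Taylor coefficient is one linear condition on a section, on which \cite{Oko96,LM09} are based. There is always a small cap near $\Delta(T)$ available for cutting, so the whole mass is accounted for by the volume of $\Delta(T)$. The cut is made with envelopes under truncated poles, a device used in \cite{RW17,WN19a,DDL18}.

\paragraph{Further directions.}
We do not prove \eqref{eq:main} for all currents on manifolds of dimension at least four outside the Fujiki class. Admissibility enters only through the monotonicity of masses, Proposition~\ref{prop:mono}, so this is the one missing ingredient. Conjectures in \cite{Bou02,DP04} suggest that both sides of \eqref{eq:main} vanish outside the Fujiki class; our results do not decide this.

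\section{Preliminaries}

We put $\ddc=\sqrt{-1}\partial\bar\partial/2\pi$ and $\Log z=(\log|z_1|^2,\dots,\log|z_n|^2)$. The Lebesgue measure of $A\subset\RR^n$ is written $|A|$, and $\one=(1,\dots,1)$. The letter $\theta$ denotes a smooth closed real $(1,1)$-form, and $\theta_u=\theta+\ddc u$. Plurisubharmonic (psh) and quasi-psh functions are not identically $-\infty$. If $T=\theta_\varphi$, then $S\preceq T$ means that $S=\theta_u$ for some $u\in\PSH(X,\theta)$ with $u\leq\varphi$. A current has \emph{analytic singularities} if its local potentials are $c\log\sum_j|f_j|^2+O(1)$, where $c\in\mathbb Q_{>0}$ and the $f_j$ generate a fixed coherent ideal sheaf.

All products of closed positive currents are non-pluripolar products. They have finite mass on sets where the potentials are bounded, but a priori their total mass may be infinite. We use three local facts.

\begin{enumerate}[(F1)]
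\item These products are multilinear, are local in the plurifine topology, and do not charge pluripolar sets. They are closed if they have locally finite mass \cite{BT87}, \cite[\S1]{BEGZ10}.
\item Let $u_{1,j},\dots,u_{n,j}$ be locally uniformly bounded psh functions converging in capacity to psh functions $u_1,\dots,u_n$. Let $\eta_j\geq0$ be uniformly bounded quasi-continuous functions converging in capacity to a quasi-continuous function $\eta$. Then $\eta_j\bigwedge_i\ddc u_{i,j}\to\eta\bigwedge_i\ddc u_i$ weakly \cite[Theorem 4.26]{GZ17}. Psh functions are quasi-continuous, and decreasing convergence of psh functions implies convergence in capacity.
\item If $G$ is convex on an open convex set $U\subset\RR^n$, then $(\ddc (G\circ\Log))^n$ has mass $n!\,|\partial G(U)|$ on $\Log^{-1}(U)$, where $\partial G$ is the subdifferential \cite{Ras00}.
\end{enumerate}

The next two lemmas are standard in the K\"ahler case (see \cite{DDL18}). We give proofs because $X$ need not be K\"ahler and $\{\theta\}$ need not be big.

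\begin{lemma}\label{lem:local}
The following hold for $\theta$-psh functions on an open subset of $X$.
\begin{enumerate}[(i)]
\item Let $v_j\searrow v$. If $\eta\geq0$ is bounded, quasi-continuous, compactly supported and zero outside $\{v>-k\}$, then $\int\eta\,\theta_{v_j}^n\to\int\eta\,\theta_v^n$.
\item If $v\leq u$, then $1_{\{v=u\}}\theta_v^n\leq1_{\{v=u\}}\theta_u^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work locally, add a potential of $\theta$, and truncate from below. By (F1) this reduces both claims to bounded psh functions. Then (i) follows from (F2). For (ii), locality gives $(\ddc\max(v+\varepsilon,u))^n\geq1_{\{v=u\}}(\ddc v)^n$, and we let $\varepsilon\searrow0$.
\end{proof}

\begin{lemma}\label{lem:env}
Let $h\colon X\to[-\infty,\infty)$ be upper semicontinuous, with $e^h$ quasi-continuous. Suppose that $h$ has a $\theta$-psh minorant, and let $v=P(h)$ be the largest one. Then $\theta_v^n$ is carried by $\{v=h\}$.
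\end{lemma}

\begin{proof}
Suppose first that $h$ is continuous. Each point of $\{v<h\}$ is the center of a ball $B$ such that $\theta=\ddc\rho$ near $\overline B$ and $\sup_{\overline B}(v+\rho)<c\coloneqq\inf_{\overline B}(h+\rho)$. Take continuous functions $b_j\leq c$ on $\partial B$ decreasing to $v+\rho$. By \cite{BT76}, their Perron--Bremermann envelopes $w_j$ are continuous on $\overline B$, equal $b_j$ on $\partial B$, and satisfy $(\ddc w_j)^n=0$. They decrease to a psh function $w$ with $v+\rho\leq w\leq c$, whose upper limits on $\partial B$ are at most $v+\rho$. Replacing $v$ by $w-\rho$ on $B$ therefore gives a $\theta$-psh minorant of $h$. Hence $w=v+\rho$, and $\theta_v^n=0$ on $B$ by Lemma~\ref{lem:local}(i).

In general, take continuous $h_j\searrow h$. Then $v_j\coloneqq P(h_j)\searrow v$. The function
\[
\eta=\min(1,(v+k)_+)\,(e^h-e^{v_i})_+
\]
vanishes on $\{v_j=h_j\}$ for $j\geq i$. So $\int\eta\,\theta_v^n=\lim_j\int\eta\,\theta_{v_j}^n=0$. Let $i,k\to\infty$.
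\end{proof}

\section{Monotonicity of masses}

On K\"ahler manifolds the next result is due to Witt Nystr\"om \cite{WN19b}, and to Darvas--Di Nezza--Lu \cite{DDL18} for mixed products. We use cut-off functions and integration by parts; compare \cite{Vu21}. The additional point is the estimate \eqref{eq:growth} on threefolds.

\begin{proposition}\label{prop:mono}
If $T_1,\dots,T_n$ are admissible and $S_i\preceq T_i$, then
\[
\int_XS_1\wedge\dots\wedge S_n\leq\int_XT_1\wedge\dots\wedge T_n<\infty.
\]
\end{proposition}

\begin{proof}
We first treat top powers of currents $S\preceq T$, for a single admissible $T\in\{\theta\}$. Masses do not change when we pull back by a modification or remove a divisorial part. So in case (a) we may assume that $X$ is K\"ahler. In case (c), a log resolution writes the pull-back of $R$ as $[D]+\beta$, where $\beta\geq0$ has bounded potentials, and we subtract $[D]$ from all the currents concerned.

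We then have a smooth real $(1,1)$-form $\gamma\geq\theta$ and a bounded quasi-psh function $\phi$ with $\beta\coloneqq\gamma+\ddc\phi\geq0$. In case (a), $\gamma$ is K\"ahler and $\phi=0$. In case (b), $\gamma$ is Hermitian and $\phi=0$. In case (c), $\gamma=\theta$.

Products of terms $\ddc f$, with $f$ bounded and quasi-psh, are defined by multilinearity. We may integrate them by parts, by (F2), since each such $f$ is a decreasing limit of smooth functions whose complex Hessians are uniformly bounded below \cite{Dem92}.

\emph{Step 1.} Let $w\leq\phi$ be $\theta$-psh and $w_k=\max(w,\phi-k)$. We claim that
\begin{equation}\label{eq:growth}
\int_{\{w>\phi-k\}}\beta\wedge\theta_w^{n-1}\leq I_k\coloneqq\int_X\beta\wedge(\gamma+\ddc w_k)^{n-1}=o(k).
\end{equation}
The inequality follows from locality, as $\gamma\geq\theta$ and $w_k$ is $\gamma$-psh. If $\gamma$ is closed, then $I_k=\int\gamma^n$. In case (b), expand $I_k$. The terms of degree at most one in $w_k$ are bounded, since $w_k$ is bounded in $L^1$. One term remains, when $n=3$. Let $\Sigma=\lim_k1_{\{w>-k\}}(\theta+\ddc w_k)$ be the non-pluripolar part of $\theta_w$. It has finite mass, so it is closed by (F1). As $w_k+k$ vanishes outside $\{w>-k\}$,
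\[
\int_X\gamma\wedge(\ddc w_k)^2=\int_X(w_k+k)\,\ddc w_k\wedge\ddc\gamma
=k\int_X\Big(1+\frac wk\Big)_+(\Sigma-\theta)\wedge\ddc\gamma.
\]
By dominated convergence, the last integral tends to $\int_X(\Sigma-\theta)\wedge\ddc\gamma=0$. This proves \eqref{eq:growth}.

\emph{Step 2.} Let $u,v\leq\phi$ be $\theta$-psh with $|u-v|\leq C$. We show that $\int\theta_u^n=\int\theta_v^n$ in $[0,\infty]$. Put
\[
w=\frac{u+v}2,\qquad\chi_k=1+\frac{w_k-\phi}k,\qquad O_k=\{w>\phi-2k\}.
\]
The support of $\chi_k$ lies in the closed set $\{w\geq\inf\phi-k\}$, hence in $O_k$ for large $k$. Let $u',v'$ be the truncations of $u,v$ from below at a common level, so low that they agree with $u,v$ on $O_k$. Set
\[
\Theta=\sum_{j=0}^{n-1}\theta_{u'}^j\wedge\theta_{v'}^{n-1-j},\qquad\sigma=\ddc\chi_k\wedge\Theta.
\]
The signed measure $\sigma$ has total mass zero and is carried by the plurifine open set $O_k$. On $O_k$, locality gives $0\leq\Theta\leq2^{n-1}\theta_w^{n-1}$. It also gives $k\sigma\geq-\beta\wedge\Theta$ there, because $\beta+k\,\ddc\chi_k=\gamma+\ddc w_k\geq0$. The total variation of $\sigma$ is therefore at most $2^nI_{2k}/k$, and
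\[
\Big|\int_X\chi_k\theta_u^n-\int_X\chi_k\theta_v^n\Big|=\Big|\int_X(u'-v')\,\sigma\Big|\leq\frac{2^nC I_{2k}}k\longrightarrow0.
\]
Since $\chi_k$ increases to $1$ outside a pluripolar set, the masses agree.

\emph{Step 3.} If $u\leq\varphi$ are $\theta$-psh, then locality and Step 2 give
\[
\int_{\{u>\varphi-k\}}\theta_u^n\leq\int_X\theta_{\max(u,\varphi-k)}^n=\int_X\theta_\varphi^n.
\]
Hence $\int\theta_u^n\leq\int\theta_\varphi^n$. In particular, all masses are bounded by that of $P(0)$. The latter is finite, as it is carried by $\{P(0)=0\}$ by Lemma~\ref{lem:env}.

Finally, return to the original manifold and to $T_1,\dots,T_n$. Their combinations with nonnegative integer coefficients are admissible. By polarization, $\int T_1\wedge\dots\wedge T_n$ is finite and depends only on the classes and singularity types of the $T_i$. Let $u_i\leq\varphi_i$ be potentials of $S_i$ and $T_i$. We replace $\varphi_i$ by $\max(u_i,\varphi_i-k)$, restrict to $\bigcap_i\{u_i>\varphi_i-k\}$, and let $k\to\infty$.
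\end{proof}

\section{Newton bodies}\label{sec:newton}

We recall notions due to Kiselman \cite{Kis94}, Lelong and Rashkovskii \cite{LR99,Ras00}. Let $f$ be psh near $\overline\DD{}^n$. The function
\[
\hat f(x)\coloneqq\sup\{f(z):|z_j|^2\leq e^{x_j}\text{ for all }j\},\qquad x\in\RR^n_{\leq0},
\]
is finite, convex, and nondecreasing in each variable. For $a\in\RR^n_{>0}$, the \emph{directional Lelong number} is
\[
\kappa_a(f)\coloneqq-\lim_{\tau\to\infty}\hat f(-\tau a)/\tau\in[0,\infty).
\]
It is concave and positively homogeneous in $a$. The limit is unchanged if the supremum is replaced by the mean over the distinguished boundary \cite{Kis94}, so $\kappa_a$ is additive in $f$. The \emph{Newton body} of $f$ is
\[
N(f)\coloneqq\{y\in\RR^n:a\cdot y\geq\kappa_a(f)\text{ for all }a\in\RR^n_{>0}\}.
\]
This is a closed convex subset of $\RR^n_{\geq0}$, stable under adding $\RR^n_{\geq0}$. The subdifferential of $x\mapsto-\kappa_{-x}(f)$ at $-a$ is
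\[
F_a(f)\coloneqq\{y\in N(f):a\cdot y=\kappa_a(f)\}.
\]
So this face is compact and nonempty, and $\kappa_a(f)=\min_{N(f)}a\cdot y$. Comparing support functions, we get
\[
N(f+g)=N(f)+N(g),\qquad N(cf)=cN(f)\quad(c>0).
\]
In the same way, $N(f)\subset N(g)$ if $f\leq g+O(1)$, and $N(\max(f,g))$ is the closed convex hull of $N(f)\cup N(g)$.

By convexity, $(\hat f(\tau x)-\hat f(0))/\tau$ is nondecreasing in $\tau$. Hence
\begin{equation}\label{eq:indicator}
\hat f(x)\leq\hat f(0)+\max_{y\in N(f)}x\cdot y,\qquad x\in\RR^n_{<0}.
\end{equation}
Subdifferentials are upper semicontinuous under pointwise convergence of finite convex functions on an open set \cite[Theorem 24.5]{Roc70}. Applied to $\hat f(\tau\,\cdot)/\tau$, this gives
\begin{equation}\label{eq:subgrad}
x_\tau/\tau\to-a,\quad y_\tau\in\partial\hat f(x_\tau)\quad\Longrightarrow\quad\operatorname{dist}(y_\tau,F_a(f))\to0.
\end{equation}

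\begin{lemma}\label{lem:tangent}
Suppose that $F_a(f)$ is a single point $w$. Then, as $\tau\to\infty$,
\[
f_\tau(\zeta)\coloneqq f(e^{-\tau a_1/2}\zeta_1,\dots,e^{-\tau a_n/2}\zeta_n)-\hat f(-\tau a)
\]
converges to $w\cdot\Log\zeta$ on $(\CC^*)^n$, in $L^1_{\rm loc}$ and locally in capacity.
\end{lemma}

\begin{proof}
For $x\in\RR^n$ and large $\tau$, the difference $\hat f(x-\tau a)-\hat f(-\tau a)$ lies between $y\cdot x$ and $y'\cdot x$, where $y,y'$ are subgradients at the two points. By \eqref{eq:subgrad} it tends to $w\cdot x$. So the $f_\tau$ are locally uniformly bounded above on $\CC^n$. As $\sup_{\overline\DD{}^n}f_\tau=0$, every sequence $\tau\to\infty$ has a subsequence along which $f_\tau$ converges in $L^1_{\rm loc}$ to a psh function $U$.

On $(\CC^*)^n$, the function $U-w\cdot\Log$ is psh and nonpositive, hence equal to a constant $c\leq0$. Hartogs' lemma gives $0\leq\sup_{\overline\DD{}^n}U=c$. This proves convergence in $L^1_{\rm loc}$.

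The differences $e_\tau=f_\tau-w\cdot\Log$ are psh away from the coordinate hyperplanes. For balls $B'\Subset B\Subset(\CC^*)^n$, the Chern--Levine--Nirenberg inequality \cite[III.3.11]{Dem12} gives $\int_{B'}|e_\tau|(\ddc v)^n\leq C\|e_\tau\|_{L^1(B)}$ for all psh $v$ on $B$ with $0\leq v\leq1$. Thus $e_\tau\to0$ in capacity.
\end{proof}

For $S=\theta_u$, we define $N(S)=N(u)$, $\kappa_a$ and $F_a$ by means of $f=u+\rho$, where $\theta=\ddc\rho$ near $\overline\DD{}^n$. They depend only on $S$ and the chart.

\section{Okounkov bodies of currents}

In this section $X$ is any connected compact complex manifold. A Newton body such as $\{y\in\RR^2_{>0}:y_1y_2\geq1\}$ has no lexicographic minimum. For data of flag type we must rule this out, using the compactness of the $Y_i$. The argument is modeled on the classical use of chains of polydiscs to bound orders of vanishing.

An \emph{$i$-chart} is a chart centered at a point of $Y_i$ in which $Y_j=\{z_1=\dots=z_j=0\}$ for $j\leq i$. In such a chart we write $u_r(\zeta)=u(r_1\zeta_1,\dots,r_n\zeta_n)$, where $r$ ranges over
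\[
\mathcal R_i\coloneqq\{r\in(0,1]^n:r_1\leq\dots\leq r_n,\ r_j=1\text{ for }j>i\}.
\]
For $i=0$ no flag is involved.

\begin{lemma}\label{lem:compact}
For every $i$-chart there is a polydisc $P$ centered at $0$ such that the family $\{u_r:u\in\PSH(X,\theta),\ r\in\mathcal R_i\}$ is relatively compact in $L^1_{\rm loc}(P)$ modulo constants.
\end{lemma}

\begin{proof}
If $\rho$ is a local potential of $\theta$, the $\rho_r$ are bounded in $C^1$. So the compactness properties of psh functions apply to the $u_r$. In particular, the conclusion implies that $\sup_Ku_r-\sup_{K'}u_r$ is bounded, for any compact $K,K'\subset P$ with nonempty interior.

We argue by induction on $i$. An $i$-chart with $i\geq1$ is also an $(i-1)$-chart. We dilate each $i$-chart so that the closed polydisc of radius $4$ lies in its image, and in the polydisc given by the induction hypothesis if $i\geq1$. Put
\[
D(r,s)=\{|z_j|\leq sr_j\text{ for }j\leq i,\ |z_j|\leq2\text{ for }j>i\}.
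\]
We claim that for $0<s\leq2$ there is $C_s$, independent of $u$ and $r\in\mathcal R_i$, with
\begin{equation}\label{eq:doubling}
\sup_{D(r,2)}u\leq\sup_{D(r,s)}u+C_s.
\end{equation}
This is trivial for $i=0$. For $i\geq1$, let $r'=(r_1/r_i,\dots,r_{i-1}/r_i,1,\dots,1)\in\mathcal R_{i-1}$, so that $D(r,s)=D(r',sr_i)$. The supremum of $u+\rho$ over $D(r',s)$ is convex in $\log s$. Its increment from $s=2$ to $s=4$ is uniformly bounded by induction. So its slope is uniformly bounded for $s\leq2$, which gives \eqref{eq:doubling}.

Choose finitely many such charts $z^\alpha$, including the given one, whose open unit polydiscs $U_\alpha$ cover $Y_i$. Put
\[
E^\alpha(r)=\{|z^\alpha_j|\leq r_j\text{ for all }j\},\qquad A(u,r)=\max_\alpha\sup_{E^\alpha(r)}u.
\]
Let $q\in Y_i\cap U_\beta$ lie in the domain of $z^\alpha$. For $j\leq i$ the function $z_j^\beta$ vanishes on $Y_j$, so $|z^\beta_j|\leq C\max_{l\leq j}|z^\alpha_l|$ near $q$. As $r_1\leq\dots\leq r_i$, there are a neighborhood $V_q$ of $q$ and $s_q>0$ such that
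\begin{equation}\label{eq:overlap}
V_q\cap D^\alpha(r,s_q)\subset E^\beta(r)\qquad\text{for all }r\in\mathcal R_i.
\end{equation}
By compactness, $D^\alpha(r,s)\subset\bigcup_\beta E^\beta(r)$ for some $s>0$ independent of $r$. By \eqref{eq:doubling}, the functions $u^\alpha_r-A(u,r)$ are then uniformly bounded above on the polydisc of radius $2$.

Take any sequence of pairs $(u,r)$. Along a subsequence, for each $\alpha$, these functions converge on the open polydisc of radius $2$ either in $L^1_{\rm loc}$ or locally uniformly to $-\infty$. By the definition of $A$, the second alternative cannot hold for all indices. Suppose that it holds for $\beta$, and that $q\in Y_i\cap U_\alpha\cap U_\beta$. By \eqref{eq:overlap}, $u^\alpha_r-A(u,r)\to-\infty$ on a fixed neighborhood of $z^\alpha(q)$, so it holds for $\alpha$ too. Since $Y_i$ is connected, it holds for no index.
\end{proof}

\begin{proposition}\label{prop:valuation}
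For every closed positive $(1,1)$-current $S$, the set $N(S)$ has a least element $\nu(S)$. The map $\nu$ is additive, positively homogeneous, and bounded on each Bott--Chern class.
\end{proposition}

\begin{proof}
Let $S=\theta_u$ and $f=u+\rho$. The constants $c,C>0$ below do not depend on $u$.

For data of weight type, Lemma~\ref{lem:compact} with $i=0$ and convexity give $\kappa_\one(S)\leq\hat f(-c\one)-\hat f(-(c+1)\one)\leq C$. So $N(S)$ meets $\{\one\cdot y\leq C\}$. The face on which $\ell_1$ is minimal is therefore compact and uniformly bounded. We obtain $\nu(S)$ by minimizing $\ell_2,\dots,\ell_n$ successively on it.

For data of flag type, let $a_1\geq\dots\geq a_n>0$. Lemma~\ref{lem:compact} with $i=n$ and $r_j=e^{-\tau a_j/2}$ gives
\[
\hat f(-\tau a-c\one)-\hat f(-\tau a-(c+1)\one)\leq C,
\]
uniformly in $a$ and $\tau\geq0$. Thus every subgradient $y$ at $-\tau a-(c+1)\one$ satisfies $\one\cdot y\leq C$. By \eqref{eq:subgrad}, $F_a(S)$ meets the compact convex set $K=N(S)\cap\{\one\cdot y\leq C\}$.

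The cone $\Gamma=\{y:y_1+\dots+y_j\geq0\text{ for all }j\}$ is dual to $\{a_1\geq\dots\geq a_n\geq0\}$. By separation, and the continuity of $a\mapsto\min_Ka\cdot y$,
\begin{equation}\label{eq:cone}
K+\Gamma=\{y:a\cdot y\geq\kappa_a(S)\text{ whenever }a_1\geq\dots\geq a_n>0\}\supset N(S).
\end{equation}
Every element of $\Gamma$ is lexicographically nonnegative. So the least element of $K$ is the least element of $N(S)$.

Additivity and homogeneity follow from the same properties of Newton bodies.
\end{proof}

It follows that $\{\nu(S):S\preceq T\}$ is nonempty, bounded and convex. So $\Delta(T)$ is compact and convex, and each of its interior points is a valuation vector $\nu(S)$. Moreover,
\begin{equation}\label{eq:formal}
S\preceq T\ \Longrightarrow\ \Delta(S)\subset\Delta(T),\qquad\Delta(T)+\Delta(T')\subset\Delta(T+T').
\end{equation}

\begin{remark}\label{rem:deng}\upshape
Consider data of flag type. If $S$ has the potential $c\log\sum|f_j|^2+O(1)$ near $p$, then $N(S)$ is $c$ times the Newton polyhedron of the $f_j$. So $\nu(S)$ is $c$ times the lexicographically least exponent occurring in their Taylor series. This is the vector of successive Lelong numbers used in \cite{Den17,DRWXZ}.

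For arbitrary $S$, the first coordinate of $\nu(S)$ is the generic Lelong number along $Y_1$. One inequality follows from \eqref{eq:indicator} and the other from Siu's decomposition. Also, two charts adapted to the flag satisfy $|z'_j|\leq C\max_{l\leq j}|z_l|$ and the reverse bound. They give the same set \eqref{eq:cone}, so $\nu(S)$ depends only on the flag. On K\"ahler manifolds, valuation vectors of general currents are also defined in \cite{Xia26}, by means of trace operators.
\end{remark}

Both halves of the volume identity use the following approximation.

\begin{lemma}\label{lem:expose}
Given closed positive $(1,1)$-currents $S_1,\dots,S_m$ and $\varepsilon>0$, there is $a\in\RR^n_{>0}$ such that each $F_a(S_j)$ is a single point, at distance less than $\varepsilon$ from $\nu(S_j)$.
\end{lemma}

\begin{proof}
The point $y=\sum_j\nu(S_j)$ is the least element of the closed convex set $N=\sum_jN(S_j)$, so it is extreme. By Straszewicz's theorem \cite[Theorem 18.6]{Roc70}, it is a limit of exposed points $y^k$ of $N$. Let $y^k$ be the unique minimizer on $N$ of the linear form given by $a^k\in\RR^n$. Since $N+\RR^n_{\geq0}=N$, we have $a^k\in\RR^n_{>0}$. As $\sum_jF_{a^k}(S_j)=\{y^k\}$, each of these faces is a point $y^k_j$.

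The $y_j^k$ are bounded, since they have nonnegative entries and bounded sum. Any limit of $(y_1^k,\dots,y_m^k)$ has sum $y$, and its $j$-th member is at least $\nu(S_j)$ in our order. So $y^k_j\to\nu(S_j)$ for each $j$.
\end{proof}

\section{Mixed volumes}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
For each $i$, choose finitely many currents $S_{ij}=\theta_i+\ddc u_{ij}\preceq T_i$. Apply Lemma~\ref{lem:expose} to all of them at once, and write $F_a(S_{ij})=\{w_{ij}\}$. Let $P_i$ be the convex hull of the $w_{ij}$. These choices can be made so that each $P_i$ is as close as we like to $\Delta(T_i)$ in the Hausdorff metric. By continuity of mixed volumes, it is enough to bound $V(P_1,\dots,P_n)$.

Let $f_{ij}=u_{ij}+\rho_i$, where $\theta_i=\ddc\rho_i$ in the chart, and define currents on $X$ by
\[
R_{i,\tau}\coloneqq\theta_i+\ddc\max_j\big(u_{ij}-\hat f_{ij}(-\tau a)\big)\preceq T_i.
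\]
In the coordinates $\zeta_l=e^{\tau a_l/2}z_l$, the current $R_{i,\tau}$ has the potential $H_{i,\tau}=\max_j(f_{ij})_\tau$. By Lemma~\ref{lem:tangent}, these potentials are locally uniformly bounded above, and they converge locally in capacity on $(\CC^*)^n$ to $H_i=\max_jw_{ij}\cdot\Log\zeta$. Put
\[
H'_{i,\tau}=\max(H_{i,\tau},H_i-1),\qquad\eta_\tau=\prod_i\min(1,H'_{i,\tau}-H_i+1).
\]
Then $0\leq\eta_\tau\leq1$, $\eta_\tau\to1$ in capacity, and $\eta_\tau$ vanishes outside $\bigcap_i\{H_{i,\tau}>H_i-1\}$. Let $0\leq\chi\leq1$ be continuous with compact support in $(\CC^*)^n$. For large $\tau$, locality and Proposition~\ref{prop:mono} give
\[
\int\chi\eta_\tau\bigwedge_i\ddc H'_{i,\tau}\leq\int_X\bigwedge_iR_{i,\tau}\leq\int_X\bigwedge_iT_i.
\]
Let $\tau\to\infty$, using (F2), and then let $\chi\nearrow1$. The left side tends to the mass of $\bigwedge_i\ddc H_i$ on $(\CC^*)^n$. Since $H_i$ is the support function of $P_i$ composed with $\Log$, this mass is $n!\,V(P_1,\dots,P_n)$, by (F3) and polarization.

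For the last assertion, take currents $T_i\in\xi_i$ with minimal singularities. Their mixed mass is $\langle\xi_1\cdots\xi_n\rangle$ \cite[\S1]{BEGZ10}.
\end{proof}

\section{Cutting the Newton body}

Fix an admissible current $T=\theta_\varphi$. For a $\theta$-psh function $u\leq\varphi$, define its \emph{contact mass}
\[
\mm(u)\coloneqq\int_{\{u=\varphi\}}\theta_u^n.
\]
Unlike the total mass, the contact mass cannot drop in a decreasing limit.

\begin{lemma}\label{lem:limit}
Let $u_j\leq\varphi$ be a decreasing sequence in $\PSH(X,\theta)$ with $\inf_j\mm(u_j)>0$. Then $u=\lim u_j$ belongs to $\PSH(X,\theta)$, and $\mm(u)\geq\limsup_j\mm(u_j)$.
\end{lemma}

\begin{proof}
The measure $\mu=\theta_\varphi^n$ is finite by Proposition~\ref{prop:mono}. The sets $K_j=\{u_j=\varphi>-\infty\}$ decrease to $K=\{u=\varphi>-\infty\}$, and $1_{K_j}\theta_{u_j}^n\leq\mu$ by Lemma~\ref{lem:local}(ii). So $\mu(K)\geq\inf_j\mm(u_j)>0$, and $u\not\equiv-\infty$.

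For $k,s>0$, put
\[
\chi_k=\min(1,(u+k)_+),\qquad\eta=\chi_k\,e^{s(\max(u,-k)-\max(\varphi,-k))}.
\]
Since $0\leq\eta\leq1$,
\[
\int_X\eta\,\theta_{u_j}^n\geq\mm(u_j)-\int_{K_j}(1-\eta)\,d\mu.
\]
On $K$ we have $\eta=\chi_k$. Lemma~\ref{lem:local}(i) therefore gives
\[
\int_X\eta\,\theta_u^n\geq\limsup_j\mm(u_j)-\int_K(1-\chi_k)\,d\mu.
\]
As $s\to\infty$, the left side tends to $\int_K\chi_k\theta_u^n\leq\mm(u)$. Now let $k\to\infty$.
\end{proof}

We come to the main step of the paper.

\begin{proposition}\label{prop:cut}
Let $u\leq\varphi$ be $\theta$-psh, let $a\in\RR^n_{>0}$ and $t>0$, and put $Q=N(u)\cap\{a\cdot y\leq t\}$. If $n!\,|Q|<\mm(u)$, then there is a $\theta$-psh function $v\leq u$ such that
\[
N(v)\subset N(u)\cap\{a\cdot y\geq t\}\qquad\text{and}\qquad\mm(v)\geq\mm(u)-n!\,|Q|.
\]
\end{proposition}

\begin{proof}
Write $N=N(u)$. For integers $k\geq0$, define
\[
G_k(x)\coloneqq\max_{y\in N}\big(x\cdot y-k(t-a\cdot y)_+\big),\qquad x\in\RR^n_{<0}.
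\]
These functions are convex, nonpositive and decreasing in $k$. Let $L=t/\min_ja_j$. We have
\begin{equation}\label{eq:G}
G_k\geq G_0-kt,\qquad G_k(x)\geq G_0(x)+L\max_jx_j,\qquad G_k(-ka)\leq-kt\quad(k\geq1).
\end{equation}
The first and third inequalities are immediate. For the second, note that if $y\in N$ and $e_j$ is a standard basis vector, then $y+Le_j\in N$ and $a\cdot(y+Le_j)\geq t$.

The function $G_k$ is the Legendre transform of the closed convex function equal to $k(t-a\cdot y)_+$ on $N$ and to $+\infty$ elsewhere. So $\partial G_k(x)$ is the set of maximizers in its definition. As $x\neq0$, an interior point of $N$ with $a\cdot y>t$ is not a maximizer. Hence $\partial G_k(\RR^n_{<0})$ lies in the union of $Q$ and the boundary of $N$, and this boundary has measure zero.

Let $\theta=\ddc\rho$ near $\overline\DD{}^n$, and put $C=L+\sup_{\overline\DD{}^n}(u+\rho)$. The function
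\[
g_k\coloneqq G_k\circ\Log+C-\rho
\]
is bounded above, so it extends across the coordinate hyperplanes to a $\theta$-psh function on $\DD^n$. Its non-pluripolar measure does not charge these hyperplanes. By (F3),
\begin{equation}\label{eq:capmass}
\int_{\DD^n}\theta_{g_k}^n\leq n!\,|Q|.
\end{equation}

By \eqref{eq:indicator} and \eqref{eq:G}, we have $g_k\geq u-kt$ on $\DD^n$, and $g_k\geq u$ where $\max_j|z_j|^2>e^{-1}$. Let $h_k$ equal $\min(u,g_k)$ on $\DD^n$ and $u$ elsewhere. Since $h_k=u$ outside a compact subset of $\DD^n$, it satisfies the hypotheses of Lemma~\ref{lem:env}. The envelopes $v_k=P(h_k)$ decrease with $k$, and $u-kt\leq v_k\leq u$. By Proposition~\ref{prop:mono},
\begin{equation}\label{eq:samemass}
\int_X\theta_{v_k}^n=\int_X\theta_u^n<\infty.
\end{equation}
Lemmas~\ref{lem:env} and \ref{lem:local}(ii) give
\[
\theta_{v_k}^n\leq1_{\{v_k=u\}}\theta_u^n+1_{\DD^n}\theta_{g_k}^n.
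\]
Integrating over $\{v_k<\varphi\}$ and using \eqref{eq:capmass}, we find
\[
\int_{\{v_k<\varphi\}}\theta_{v_k}^n\leq\int_{\{u<\varphi\}}\theta_u^n+n!\,|Q|.
\]
Subtracting this from \eqref{eq:samemass} gives $\mm(v_k)\geq\mm(u)-n!\,|Q|>0$.

By Lemma~\ref{lem:limit}, $v=\lim v_k$ is $\theta$-psh and has the required contact mass. Since $v\leq u$, we have $N(v)\subset N(u)$. Finally, $f=v+\rho$ satisfies $f\leq G_k\circ\Log+C$ for every $k$. The maximum principle and \eqref{eq:G} give $\hat f(-ka)\leq C-kt$, so $\kappa_a(v)\geq t$.
\end{proof}

\section{The volume identity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:mixed} gives $n!\,|\Delta(T)|\leq\int_XT^n$. Suppose that the inequality is strict. Then there is a bounded open set $W\supset\Delta(T)$ with
\[
\delta\coloneqq\int_XT^n-n!\,|W|>0.
\]
Write $T=\theta_\varphi$ and consider
\[
\mathcal F\coloneqq\big\{u\in\PSH(X,\theta):u\leq\varphi,\ \ \mm(u)\geq\delta+n!\,|N(u)\cap W|\big\}.
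\]
This family contains $\varphi$. It is closed under limits of decreasing sequences, by Lemma~\ref{lem:limit} and the monotonicity of Newton bodies.

We claim that $\mathcal F$ has a minimal element. Put $J(u)=\int_Xe^u\,dV$ for a smooth volume form $dV$. Starting from $u_0=\varphi$, choose $u_{j+1}\leq u_j$ in $\mathcal F$ with
\[
J(u_{j+1})\leq2^{-j}+\inf\{J(v):v\in\mathcal F,\ v\leq u_j\}.
\]
Then $u=\lim u_j\in\mathcal F$. If $v\in\mathcal F$ and $v\leq u$, then $J(u)\leq J(v)+2^{-j}$ for all $j$. So $v=u$ almost everywhere, hence everywhere. This proves the claim.

Now $\nu(\theta_u)\in\Delta(T)\subset W$. By Lemma~\ref{lem:expose} there is $a\in\RR^n_{>0}$ such that $F_a(u)$ is a single point of $W$. The compact sets $Q=N(u)\cap\{a\cdot y\leq t\}$ decrease to this point as $t\searrow\kappa_a(u)$. Fix $t>\kappa_a(u)$ with $Q\subset W$. Then
\[
n!\,|Q|\leq n!\,|N(u)\cap W|<\mm(u).
\]
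Proposition~\ref{prop:cut} gives $v\leq u$ with $N(v)\subset N(u)\cap\{a\cdot y\geq t\}$ and
\[
\mm(v)\geq\delta+n!\,|N(u)\cap W|-n!\,|Q|\geq\delta+n!\,|N(v)\cap W|.
\]
Thus $v\in\mathcal F$. But $\kappa_a(v)\geq t>\kappa_a(u)$, so $v\neq u$. This contradicts the minimality of $u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Let $\xi=\{\theta\}$ and $T=\theta_{P(0)}$. Every positive $S\in\xi$ satisfies $S\preceq T$, so $\Delta(\xi)=\Delta(T)$. The current $T$ is admissible; in the third case this is because bounded potentials have analytic singularities. Proposition~\ref{prop:mono} gives $\vol(\xi)=\int_XT^n$, and Theorem~\ref{thm:main} applies.

In the setting of the last assertion, Deng's body is a closed convex subset of $\Delta(\xi)$ by Remark~\ref{rem:deng}. Its volume is $\vol(\xi)/n!>0$ by \cite[Theorem 1.1]{DRWXZ}. Nested compact convex sets of the same positive volume are equal.
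\end{proof}

We end with two consequences. On K\"ahler manifolds, part (ii) of the first is the log-concavity theorem of \cite{DDL21}. It now holds on every compact complex threefold as well.

\begin{corollary}
Let $T$ and $T'$ be admissible.
\begin{enumerate}[(i)]
\item If $S\preceq T$ and $\int_XT^n>0$, then $\Delta(S)=\Delta(T)$ if and only if $\int_XS^n=\int_XT^n$.
\item $\big(\int_X(T+T')^n\big)^{1/n}\geq\big(\int_XT^n\big)^{1/n}+\big(\int_X(T')^n\big)^{1/n}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with \eqref{eq:formal}, and for (ii) with the Brunn--Minkowski inequality.
\end{proof}

The number $\ell_1(\nu(S))$ is the generic Lelong number of $S$ along $Y_1$ for data of flag type, and a directional Lelong number at $p$ for data of weight type. The body $\Delta(T)$ tells exactly how much mass it costs to raise this number.

\begin{corollary}\label{cor:slice}
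Let $T$ be admissible and $t\in\RR$. With the convention $\sup\varnothing=0$,
\[
M(t)\coloneqq\sup\Big\{\int_XS^n:S\preceq T,\ \ell_1(\nu(S))\geq t\Big\}=n!\,\big|\Delta(T)\cap\{\ell_1\geq t\}\big|.
\]
If $n\geq2$ and $\int_XT^n>0$, then $M$ is $C^1$ on the interior of the interval $\ell_1(\Delta(T))$, and $(-M')^{1/(n-1)}$ is concave there.
\end{corollary}

\begin{proof}
The condition $\ell_1(\nu(S))\geq t$ means that $N(S)\subset\{\ell_1\geq t\}$. It passes to more singular currents, so it implies $\Delta(S)\subset\Delta(T)\cap\{\ell_1\geq t\}$. Theorem~\ref{thm:main}, applied to $S$, gives the inequality $\leq$.

Conversely, take finitely many interior points of $\Delta(T)\cap\{\ell_1\geq t\}$. They have the form $\nu(\theta_{u_j})$ with $\theta_{u_j}\preceq T$. The current $S=\theta+\ddc\max_ju_j$ satisfies $S\preceq T$ and $N(S)\subset\{\ell_1\geq t\}$, and $\Delta(S)$ contains the convex hull of the chosen points. Applying Theorem~\ref{thm:main} to $S$ and exhausting the interior gives the inequality $\geq$.

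By Brunn's theorem, the $(n-1)$-th root of the volume of the slice $\Delta(T)\cap\{\ell_1=t\}$ is concave on $\ell_1(\Delta(T))$, hence continuous on its interior. The last assertion follows from Fubini's theorem.
\end{proof}

\begin{thebibliography}{DRWXZ}

\bibitem[BT76]{BT76} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem[BT87]{BT87} E. Bedford and B. A. Taylor, \emph{Fine topology, \v Silov boundary, and $(dd^c)^n$}, J. Funct. Anal. \textbf{72} (1987), 225--251.

\bibitem[Bou02]{Bou02} S. Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. \textbf{13} (2002), 1043--1063.

\bibitem[Bou14]{Bou14} S. Boucksom, \emph{Corps d'Okounkov}, S\'eminaire Bourbaki, Ast\'erisque \textbf{361} (2014).

\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. \textbf{205} (2010), 199--262.

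\bibitem[BGL]{BGL} S. Boucksom, V. Guedj and C. H. Lu, \emph{Volumes of Bott--Chern classes}, preprint, 2024.

\bibitem[DDL18]{DDL18} T. Darvas, E. Di Nezza and C. H. Lu, \emph{Monotonicity of nonpluripolar products and complex Monge--Amp\`ere equations with prescribed singularity}, Anal. PDE \textbf{11} (2018), 2049--2087.

\bibitem[DDL21]{DDL21} T. Darvas, E. Di Nezza and C. H. Lu, \emph{Log-concavity of volume and complex Monge--Amp\`ere equations with prescribed singularity}, Math. Ann. \textbf{379} (2021), 95--132.

\bibitem[DRWXZ]{DRWXZ} T. Darvas, R. Reboulet, D. Witt Nystr\"om, M. Xia and K. Zhang, \emph{Transcendental Okounkov bodies}, arXiv:2309.07584.

\bibitem[Dem92]{Dem92} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem[Dem12]{Dem12} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

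\bibitem[DP04]{DP04} J.-P. Demailly and M. P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159} (2004), 1247--1274.

\bibitem[Den17]{Den17} Y. Deng, \emph{Transcendental Morse inequality and generalized Okounkov bodies}, Algebr. Geom. \textbf{4} (2017), 177--202.

\bibitem[GZ17]{GZ17} V. Guedj and A. Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem[KK12]{KK12} K. Kaveh and A. G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. \textbf{176} (2012), 925--978.

\bibitem[Kis94]{Kis94} C. O. Kiselman, \emph{Attenuating the singularities of plurisubharmonic functions}, Ann. Polon. Math. \textbf{60} (1994), 173--197.

\bibitem[LM09]{LM09} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 783--835.

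\bibitem[LR99]{LR99} P. Lelong and A. Rashkovskii, \emph{Local indicators for plurisubharmonic functions}, J. Math. Pures Appl. \textbf{78} (1999), 233--247.

\bibitem[Oko96]{Oko96} A. Okounkov, \emph{Brunn--Minkowski inequality for multiplicities}, Invent. Math. \textbf{125} (1996), 405--411.

\bibitem[Ras00]{Ras00} A. Rashkovskii, \emph{Newton numbers and residual measures of plurisubharmonic functions}, Ann. Polon. Math. \textbf{75} (2000), 213--231.

\bibitem[Roc70]{Roc70} R. T. Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

\bibitem[RW17]{RW17} J. Ross and D. Witt Nystr\"om, \emph{Envelopes of positive metrics with prescribed singularities}, Ann. Fac. Sci. Toulouse Math. \textbf{26} (2017), 687--728.

\bibitem[Tos26]{Tos26} V. Tosatti, \emph{Transcendental Morse inequality on K\"ahler manifolds}, arXiv:2608.30153.

\bibitem[Vu21]{Vu21} D.-V. Vu, \emph{Relative non-pluripolar product of currents}, Ann. Global Anal. Geom. \textbf{60} (2021), 269--311.

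\bibitem[Wil22]{Wil22} R. Wilms, \emph{On the additivity of Newton--Okounkov bodies}, arXiv:2207.09229.

\bibitem[Wil25]{Wil25} R. Wilms, \emph{Intersection numbers as mixed volumes of Newton--Okounkov bodies}, arXiv:2502.18441.

\bibitem[WN15]{WN15} D. Witt Nystr\"om, \emph{Okounkov bodies and the K\"ahler geometry of projective manifolds}, arXiv:1510.00510.

\bibitem[WN19a]{WN19a} D. Witt Nystr\"om, \emph{Duality between the pseudoeffective and the movable cone on a projective manifold}, J. Amer. Math. Soc. \textbf{32} (2019), 675--689.

\bibitem[WN19b]{WN19b} D. Witt Nystr\"om, \emph{Monotonicity of non-pluripolar Monge--Amp\`ere masses}, Indiana Univ. Math. J. \textbf{68} (2019), 579--591.

\bibitem[WN21]{WN21} D. Witt Nystr\"om, \emph{Deformations of K\"ahler manifolds to normal bundles and restricted volumes of big classes}, arXiv:2103.03660.

\bibitem[Xia21]{Xia21} M. Xia, \emph{Partial Okounkov bodies and Duistermaat--Heckman measures of non-Archimedean metrics}, arXiv:2112.04290.

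\bibitem[Xia26]{Xia26} M. Xia, \emph{Singularities in global pluripotential theory}, arXiv:2611.33697.

\bibitem[XZ26]{XZ26} M. Xia and K. Zhang, \emph{A counterexample to the bounded mass property}, arXiv:2608.21053.

\end{thebibliography}
\end{document}
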